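# A short proof of Ringel self-duality for blocks of $S_q(2,r)$ with $2p^k$ simple modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann and Law proved that every block of a classical or quantum Schur algebra $S_q(2,r)$ with $2p^k$ simple modules is Ringel self-dual. We give a short proof by writing down the tilting bimodule. In suitable degrees, it is the span of the standard basis elements of the Schur algebra whose four indices are all less than $\ell p^s$. The proof treats all these blocks at once, whether classical or quantum, primitive or imprimitive.

## 1. Results

Let $K$ be an algebraically closed field of characteristic $p>0$. Either $q\in K$ is a primitive $\ell$-th root of unity with $\ell\ge2$, or $q=1$ and we put $\ell=p$. The second case gives the classical Schur algebra.

The algebra $S_q(2,r)$ is quasi-hereditary. We label a partition $(\lambda_1,\lambda_2)$ by $\lambda_1-\lambda_2$, so its weight poset is
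$$\Lambda_r=\{n : 0\le n\le r,\ n\equiv r \pmod 2\}$$
with the usual order. We write $L(n)$, $P(n)$, $\Delta(n)$, $\nabla(n)$ and $T(n)$ for the simple, indecomposable projective, standard, costandard and indecomposable tilting modules.

**Theorem 1** (Erdmann–Law [EL]). *Every block of $S_q(2,r)$ with $2p^k$ simple modules, $k\ge0$, is Morita equivalent, as a quasi-hereditary algebra, to its Ringel dual.*

We deduce this from an explicit statement. The Schur algebra has a basis $\xi_{\alpha\beta\gamma\delta}$, dual to the monomials $a^\alpha b^\beta c^\gamma d^\delta$ of degree $r$ in the entries of a quantum $2\times2$ matrix (see §2).

**Theorem 2.** *Let $N=\ell p^s$ with $s\ge0$. Put $D=2N-2$, and let $S=S_q(2,r)$ with $r\in\{D,D-1\}$. Define*
$$J=\operatorname{span}\{\xi_{\alpha\beta\gamma\delta} : \alpha,\beta,\gamma,\delta<N\}\subseteq S.$$

1. *$J$ is a two-sided ideal of $S$, and it is a full tilting left $S$-module.*
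2. *Right multiplication gives an isomorphism $S\to\operatorname{End}_S(J)^{\mathrm{op}}$.*
3. *If $e_n$ is an idempotent with $Se_n\cong P(n)$, then $Je_n\cong T(D-n)$.*

**Previous work.** Donkin showed that Schur algebras $S_q(n,r)$ with $n\ge r$ are Ringel self-dual, using an exterior power of the space of matrices as a bimodule ([D1], [D3, §4.1]). That construction is the model for ours.

Erdmann and Henke [EH, Theorem 27] determined all $r$ for which the classical algebra $S(2,r)$ is Morita equivalent to its Ringel dual. Their list includes $r=ap^k-2$ and $r=ap^k-3$ for $2\le a\le p$. The cases $a>2$ are not part of Theorem 1 and are not reproved here.

Erdmann and Law proved Theorem 1, and theirs is the only earlier proof I know that covers the quantum case. They reduce to primitive blocks, and then prove by induction on $k$ several symmetries of decomposition numbers and tilting multiplicities. They factorise projective modules as twisted tensor products, and use a torsion functor to embed the basic algebra of the block in its Ringel dual. They match the quasi-hereditary structures using a uniqueness theorem of Coulembier.

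**What is new.** The contribution is the explicit bimodule of Theorem 2 and the resulting proof of Theorem 1. Beyond the standard facts listed in §2, the proof needs only one exact sequence of spaces of polynomials and one dimension count. It uses none of the steps of [EL] just described.

The proof of Theorem 1 occupies §§3–5. In §6 we also recover the functorial form of the result, [EL, Theorem 5.4].

## 2. Notation and standard facts

Choose $v\in K$ with $v^2=q$, taking $v=1$ if $q=1$. Let $A$ be the bialgebra of quantum matrices $\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Its relations are
$$ab=vba,\quad ac=vca,\quad bd=vdb,\quad cd=vdc,\quad bc=cb,\quad ad-da=(v-v^{-1})bc,$$
and we write its matrix comultiplication as $f\mapsto\sum f'\otimes f''$. The monomials $a^\alpha b^\beta c^\gamma d^\delta$ form a basis. The element $\det=ad-vbc$ is central and group-like.

The Schur algebra $S_q(2,r)$ is the dual of the coalgebra $A_r$ of elements of degree $r$ [PW]. The Dipper–Donkin bialgebra, used in [D3] and [EL], gives an isomorphic Schur algebra with the same labelling of weights [DPW]. We have
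$$\dim S_q(2,r)=\binom{r+3}{3}=\sum_{n\in\Lambda_r}(n+1)^2. \tag{1}$$
For $j\in\Lambda_r\cup(-\Lambda_r)$, put $1_j=\xi_{(r+j)/2,\,0,\,0,\,(r-j)/2}$. These are orthogonal idempotents with sum $1$, and $1_jM$ is the $j$-weight space of a module $M$.

Interchanging $b$ and $c$ defines an algebra automorphism $\tau$ of $A$ that reverses the comultiplication. Thus $\xi\mapsto\xi^\tau=\xi\circ\tau$ is an anti-automorphism of $S_q(2,r)$. It sends $\xi_{\alpha\beta\gamma\delta}$ to $\xi_{\alpha\gamma\beta\delta}$.

Let $G$ be quantum $SL_2$, so that a $G$-module is a right comodule for $A/(\det-1)$. The quantum plane
$$R=K\langle x,y\rangle/(xy-vyx)=\bigoplus_{n\ge0}R_n$$
is a domain with basis $x^iy^j$. It is a $G$-module via the algebra map
$$x\mapsto x\otimes a+y\otimes c,\qquad y\mapsto x\otimes b+y\otimes d, \tag{2}$$
and its multiplication is a module map.

We use the following standard facts about finite-dimensional modules.

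**(F1) Highest weights** ([PW], [D3]). The $S_q(2,r)$-modules are the $G$-modules whose composition factors have labels in $\Lambda_r$. Under this identification, $L(n)$, $\Delta(n)$, $\nabla(n)$ and $T(n)$ do not depend on $r$, and $\nabla(n)=R_n$.

**(F2) Dualities** ([PW], [D3]). The antipode gives a dual $M^*$ for which evaluation $M^*\otimes M\to K$ is a module map. The contravariant dual $M^\circ$ is the linear dual with action $(\xi\varphi)(m)=\varphi(\xi^\tau m)$. Both dualities fix each $L(n)$ and $T(n)$, and interchange $\Delta(n)$ with $\nabla(n)$. Since the antipode reverses products and $\tau$ preserves them,
$$(M_1\otimes M_2)^*\cong M_2^*\otimes M_1^*,\qquad (M_1\otimes M_2)^\circ\cong M_1^\circ\otimes M_2^\circ.$$

**(F3) Tilting modules** ([R], [D3, Appendix]). A module $M$ is *tilting* if it has both a $\Delta$-filtration and a $\nabla$-filtration. It is then a direct sum of modules $T(n)$, where $T(n)$ has highest weight $n$. Its filtration multiplicities are determined by its character, and
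$$\dim\operatorname{End}(M)=\sum_n(M:\Delta(n))(M:\nabla(n))=\sum_n(M:\nabla(n))^2.$$
A tilting module for a quasi-hereditary algebra is *full* if every indecomposable tilting module is a summand. A full tilting module $M$ is faithful, because the regular module embeds in a tilting module. The *Ringel dual* is $\operatorname{End}(M)^{\mathrm{op}}$ with the reversed order on labels, where a projection onto $T(n)$ has label $n$. In our setting, the duality $\circ$ shows that omitting "op" makes no difference.

**(F4) Blocks** ([D2], [C]). Let $n\in\Lambda_r$, and let $h$ be the least of $\ell,\ell p,\ell p^2,\dots$ that does not divide $n+1$. The block of $S_q(2,r)$ containing $n$ has weight set
$$\{m\in\Lambda_r : m+1\equiv\pm(n+1)\pmod{2h}\}.$$
We use this only in §5, to identify the blocks in Theorem 1.

## 3. Two lemmas on the quantum plane

Let $N=\ell p^s$ and $D=2N-2$. The truncated plane $\bar R=R/(x^N,y^N)$ is graded, with basis $x^iy^j$ for $0\le i,j<N$. The first lemma is the familiar duality of truncated symmetric powers.

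**Lemma 3.** *The algebra $\bar R$ is a quotient $G$-module of $R$. For $0\le n<N$ we have $\bar R_n\cong\nabla(n)$ and $\bar R_{D-n}\cong\Delta(n)$.*

*Proof.* If $XY=qYX$, the $q$-binomial theorem gives $(X+Y)^\ell=X^\ell+Y^\ell$. Since $X^\ell$ and $Y^\ell$ commute, it follows that $(X+Y)^N=X^N+Y^N$. This applies to both sums in (2), so
$$x^N\mapsto x^N\otimes a^N+y^N\otimes c^N,\qquad y^N\mapsto x^N\otimes b^N+y^N\otimes d^N.$$
Hence the ideal $(x^N,y^N)$ is a submodule.

For $n<N$ we have $\bar R_n=R_n=\nabla(n)$. The top component $\bar R_D$ is spanned by $x^{N-1}y^{N-1}$, so it is the trivial module. Multiplication $\bar R_{D-n}\otimes\bar R_n\to\bar R_D$ is a perfect pairing, because each basis monomial pairs nontrivially with exactly one basis monomial. Thus $\bar R_{D-n}\cong\nabla(n)^*\cong\Delta(n)$. ∎

For $q=1$, the next lemma is known by an argument of Donkin using induction from a Borel subgroup; see [P, Lemma 3.3] and [M, §1]. We give a direct proof for all $q$.

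**Lemma 4.** *If $m,n\ge0$ and $|m-n|\le1$, then $\nabla(m)\otimes\Delta(n)$ and $\Delta(m)\otimes\nabla(n)$ are tilting.*

*Proof.* For any $m,n\ge0$, put
$$H(m,n)=\operatorname{Hom}_K(R_n,R_m)=R_m\otimes R_n^*\cong\nabla(m)\otimes\Delta(n).$$
For $1\le n\le m+1$, we claim that there is an exact sequence of modules
$$0\longrightarrow R_{m-n}\xrightarrow{\ \mu\ }H(m,n)\xrightarrow{\ \partial\ }H(m+1,n-1)\longrightarrow0, \tag{3}$$
where $R_{-1}=0$ and
$$\mu(f)(g)=fg,\qquad(\partial\varphi)(g)=\varphi(gx)\,y-v\,\varphi(gy)\,x.$$

A linear map $M\to H(m,n)$ is a module map exactly when the associated map $M\otimes R_n\to R_m$ is. For $\mu$, the associated map is multiplication. For $\partial$, it is obtained by tensoring on the right with the invariant vector $x\otimes y-v\,y\otimes x$, then multiplying, evaluating and multiplying again. So both are module maps. The map $\mu$ is injective because $R$ is a domain, and $\partial\mu=0$ because $xy=vyx$.

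Suppose that $\partial\varphi=0$, and put $\varphi_i=\varphi(x^{n-i}y^i)$. Taking $g=x^{n-1-i}y^i$ gives
$$\varphi_i\,y=v^{i+1}\varphi_{i+1}\,x\qquad(0\le i<n).$$
So $\varphi_0$ determines $\varphi$. Moreover, $\varphi_0y^n$ is a scalar multiple of $\varphi_nx^n$, so every monomial of $\varphi_0$ is divisible by $x^n$. Hence $\dim\ker\partial\le m-n+1$, which gives $\ker\partial=\operatorname{im}\mu$. Finally, $\partial$ is surjective because
$$(m+1)(n+1)-(m-n+1)=(m+2)n.$$
This proves (3).

Since $H(m,0)=\nabla(m)$, induction on $n$ using (3) shows that $H(m,n)$ has a $\nabla$-filtration whenever $n\le m+1$. If $|m-n|\le1$, this applies to both $H(m,n)$ and $H(n,m)$. Then $H(m,n)\cong H(n,m)^*$ also has a $\Delta$-filtration, so it is tilting. Therefore so is $H(m,n)^\circ\cong\Delta(m)\otimes\nabla(n)$. ∎

## 4. Proof of Theorem 2

Write $\Lambda=\Lambda_r$. It equals $\{0,2,\dots,D\}$ or $\{1,3,\dots,D-1\}$. In both cases, $n\mapsto D-n$ is an order-reversing permutation of $\Lambda$.

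**Part 1.** Each row of the quantum matrix generates a copy of $R$. Thus
$$R\otimes R\to A,\qquad x^\alpha y^\beta\otimes x^\gamma y^\delta\mapsto a^\alpha b^\beta c^\gamma d^\delta$$
is an isomorphism of right comodules. Let $I\subseteq A_r$ be the span of the basis monomials having some exponent at least $N$. By Lemma 3, $I$ is a submodule, and
$$A_r/I\cong\bigoplus_{j\in\Lambda\cup(-\Lambda)}M_j,\qquad M_j=\bar R_{(r+j)/2}\otimes\bar R_{(r-j)/2}.$$

The algebra $S$ acts on $A_r$ by $\xi f=\sum f'\,\xi(f'')$. The map $\operatorname{pr}_j(f)=\sum 1_j(f')f''$ is the projection of $A_r$ onto $R_{(r+j)/2}\otimes R_{(r-j)/2}$. Since $\tau$ reverses the comultiplication, the perfect pairing $\langle\eta,f\rangle=\eta(\tau f)$ between $S$ and $A_r$ satisfies
$$\langle\xi\eta,f\rangle=\langle\eta,\xi^\tau f\rangle,\qquad\langle\eta1_j,f\rangle=\langle\eta,\operatorname{pr}_jf\rangle.$$
The annihilator of $I$ under this pairing is $J$, so $J$ is a left ideal. Its definition shows that $J^\tau=J$, so it is two-sided. The pairing also gives
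$$J=\bigoplus_jJ1_j,\qquad J1_j\cong M_j^\circ.$$

For $j\in\Lambda$, put $m=(r-j)/2$ and $n=D-(r+j)/2$. Then
$$n-m=D-r\in\{0,1\},\qquad n+m=D-j,$$
so $0\le m\le n<N$. Lemma 3 gives
$$M_j\cong\Delta(n)\otimes\nabla(m),\qquad M_{-j}\cong\nabla(m)\otimes\Delta(n).$$
These modules are tilting by Lemma 4. By the Clebsch–Gordan formula for characters, their $\nabla$-factors are $\nabla(n-m),\nabla(n-m+2),\dots,\nabla(n+m)$, once each. Thus every $J1_j$ is tilting, and for $i\in\Lambda$,
$$(J1_j:\nabla(i))=\begin{cases}1&\text{if } i\le D-|j|,\\0&\text{otherwise.}\end{cases} \tag{4}$$
In particular, $J1_j$ has highest weight $D-|j|$, so it has $T(D-|j|)$ as a summand. Hence $J$ is a full tilting module.

**Part 2.** If $J\xi=0$, applying $\tau$ gives $\xi^\tau J=0$. A full tilting module is faithful, so $\xi=0$. Thus $S\to\operatorname{End}_S(J)^{\mathrm{op}}$ is injective.

For $i\in\Lambda$, there are $D-i+1$ integers $j\equiv r\pmod2$ with $|j|\le D-i$. So (4) gives $(J:\nabla(i))=D-i+1$. By (F3) and (1),
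$$\dim\operatorname{End}_S(J)=\sum_{i\in\Lambda}(D-i+1)^2=\sum_{n\in\Lambda}(n+1)^2=\dim S.$$
The map is therefore an isomorphism.

**Part 3.** By Part 2, the modules $Je_n$ for $n\in\Lambda$ are pairwise non-isomorphic indecomposable summands of $J$. So $Je_n\cong T(\pi(n))$ for some permutation $\pi$ of $\Lambda$.

Since $1_nL(n)\ne0$, the module $Se_n$ is isomorphic to a summand of $S1_n$. Applying $J\otimes_S-$ shows that $Je_n$ is isomorphic to a summand of $J1_n$. Hence $\pi(n)\le D-n$ by (4). Both sides of this inequality have the same sum over $\Lambda$, so $\pi(n)=D-n$ for every $n$. ∎

## 5. Proof of Theorem 1

Let $B$ be a block of $S_q(2,r_0)$ whose weight set $\Gamma$ has $2p^k$ elements. Choose $n_0\in\Gamma$, let $h$ be the number attached to $n_0$ in (F4), and put
$$U=\{u\in\mathbb Z : u\equiv\pm(n_0+1)\pmod{2h}\}.$$
Since $h\nmid n_0+1$, the set $U$ contains no multiple of $h$, and it has exactly one element between any two consecutive multiples of $h$. By (F4), $\Gamma+1$ consists of the first $2p^k$ positive elements of $U$. With $N=hp^k$ and $D=2N-2$, this says that
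$$\Gamma+1=\{u\in U : 0<u<2N\}. \tag{5}$$
The right side is stable under $u\mapsto2N-u$, so $\Gamma$ is stable under $n\mapsto D-n$.

Choose $r\in\{D,D-1\}$ with $r\equiv r_0\pmod2$, and let $S=S_q(2,r)$. By (5) and (F4), $\Gamma$ is also the weight set of a block of $S$. By (F1), this block and $B$ have the same module category with the same labels, namely the $G$-modules whose composition factors have labels in $\Gamma$. We may therefore assume that $B$ is a block of $S$.

Choose the idempotents $e_n$ pairwise orthogonal, and put $\varepsilon=\sum_{n\in\Gamma}e_n$. Then $\varepsilon S\varepsilon$ is the basic algebra of $B$. By Theorem 2,
$$J\varepsilon\cong\bigoplus_{n\in\Gamma}T(D-n)=\bigoplus_{n\in\Gamma}T(n)$$
is a full tilting $B$-module, and right multiplication gives an isomorphism
$$\varepsilon S\varepsilon\xrightarrow{\ \sim\ }\operatorname{End}_B(J\varepsilon)^{\mathrm{op}}. \tag{6}$$

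This isomorphism sends $e_n$ to the projection onto $T(D-n)$. Since $n\mapsto D-n$ reverses the order of $\Gamma$, it carries the order on the simple $B$-modules to the order of the Ringel dual. An algebra and an order on its simple modules determine the standard modules. So (6) is an isomorphism of quasi-hereditary algebras. ∎

## 6. Complement: the torsion functor

This section is not needed for Theorem 1. It shows that (6) is the isomorphism constructed by Erdmann and Law.

**Proposition 5.** *In the setting of Theorem 2, choose the $e_n$ pairwise orthogonal and put $e=\sum_{n\in\Lambda,\ n<N}e_n$. Then $J=SeS$.*

*Proof.* Let $n\in\Lambda$ with $n<N$, and put $m=(r-n)/2<N$. The vector $x^n$ lies in $L(n)\subseteq R_n$. For $\xi\in S$, the coefficient of $x^n$ in $\xi x^n$ is $\xi(a^n\det^m)$.

Since $\det$ is central, $\det^{i}=\det^{i-1}ad-vbc\det^{i-1}$ for $i\ge1$. By induction,
$$a^n{\det}^m\in(-v)^ma^nb^mc^m+Ad.$$
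The left ideal $Ad$ is spanned by the basis monomials that involve $d$. So the element $\xi_{n,m,m,0}\in J$ takes the nonzero value $(-v)^m$ on $a^n\det^m$. Therefore $JL(n)\ne0$, which forces $JP(n)=P(n)$. Thus $Je_n=Se_n$ for $n<N$, and $SeS\subseteq J$.

If $n\ge N$, all composition factors of $Je_n\cong T(D-n)$ have labels less than $N$. So for every $n\in\Lambda$, the module $Je_n$ is a quotient of a direct sum of copies of $Se$. The same then holds for $J$, whence $J=SeJ\subseteq SeS$. ∎

**Corollary 6** ([EL, Theorem 5.4]). *Let $B$ be a block with weight set $\Gamma$ of size $2p^k$, and let $\Gamma_0$ consist of its $p^k$ smallest weights. Put $P=\bigoplus_{n\in\Gamma}P(n)$. For a $B$-module $M$, let $t(M)$ be its largest submodule generated by $\bigoplus_{n\in\Gamma_0}P(n)$. Then $t(P)\cong\bigoplus_{n\in\Gamma}T(n)$, and restriction $\operatorname{End}_B(P)\to\operatorname{End}_B(t(P))$ is an isomorphism.*

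*Proof.* Use the notation of §5. By (5), $\Gamma_0=\{n\in\Gamma:n<N\}$. Hence $t(M)=SeM=JM$ for every $B$-module $M$. For $P=S\varepsilon$, this gives $t(P)=J\varepsilon$. The endomorphisms of $P$ are the right multiplications by elements of $\varepsilon S\varepsilon$, so the restriction map is an isomorphism by (6). ∎
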